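# Univalent universes of Hurewicz fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orton and Pitts built models of Martin-Löf type theory from Moore paths in a topos with an ordered ring, and asked whether any such model contains a univalent universe. We show that the model over the real line in light condensed sets does. Its types are the Hurewicz fibrations. Given inaccessible cardinals, it has homotopy pushouts and a cumulative hierarchy of univalent universes containing all small Hurewicz fibrations. The proof treats Hua's internal algebraic specification of a universe as a fixed-point equation and solves it.

## 1. Introduction

### Previous results

The homotopy interpretation of type theory reads types as spaces and identifications as paths [AW]. For continuous paths on real intervals, the following was known.

- Van den Berg and Garner [BG] modelled identity types in topological spaces by Moore paths.
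- North [N] characterised, by generalised Moore paths, the weak factorisation systems suited to Σ-, Π- and identity types.
- Orton and Pitts [OP1] obtained a model with Σ-, Π-, W- and identity types and function extensionality from any totally ordered commutative ring in a topos. For connected rings they also constructed universes, and showed that these are not univalent.

Orton and Pitts conclude [OP1, §9]:

> It is an open question whether there is an order-ringed topos that gives rise to such a model of type theory containing a univalent universe.

Univalent universes are known in simplicial sets [KL], in cubical sets [CCHM], and in models presenting arbitrary Grothendieck ∞-toposes [Sh2]. Every Kan fibration also has a univalent completion [BM].

These constructions do not cover Hurewicz fibrations. The cubical one uses a tiny interval, and the real interval is not tiny. In the others all monomorphisms are cofibrations, so contractible fibrant objects are injective. The interval $I=[0,1]$ is not injective, since $|\sin(1/t)|$ does not extend from $(0,1]$ to $I$.

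### New results

Let $\mathcal E$ be the topos of light condensed sets, with the ordered ring $\mathbb R$. A *Hurewicz fibration* in $\mathcal E$ is a map with the right lifting property against $Z\times\{0\}\to Z\times I$ for every object $Z$. Every Hurewicz fibration of topological spaces gives one.

**Theorem A.** Every Hurewicz fibration in $\mathcal E$ is the pullback of a univalent Hurewicz fibration along a monomorphism.

**Theorem B.** Let $\kappa_0<\kappa_1<\cdots$ be inaccessible cardinals. The Orton–Pitts model over $(\mathcal E,\mathbb R)$ has homotopy pushout types and a cumulative hierarchy of Tarski universes $\mathrm{El}_n\to U_n$ such that:

1. each $U_n$ is univalent;
2. $U_n$ contains $0,1,\mathbb N$, and $U_{n+1}$ contains $U_n$;
3. $U_n$ is closed under $\Sigma,\Pi,\mathrm W,+,\mathrm{Id}$ and homotopy pushouts;
4. every Hurewicz fibration between $\kappa_n$-small objects is a pullback of $\mathrm{El}_n\to U_n$.

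This answers the question of Orton and Pitts. The decoding rules hold as transport-preserving isomorphisms. They become equalities once codes are admitted as names for their types (§7.3).

We work in ZFC. Theorem A needs no large cardinals, and one inaccessible suffices for one universe.

**Corollary C.** For every $\kappa_0$-small object $B$, pullback gives a bijection from homotopy classes of maps $B\to U_0$ to fibre homotopy classes of Hurewicz fibrations over $B$ with $\kappa_0$-small total object.

The classification theorems of Stasheff and May [Sta, M] assume a base of CW homotopy type. Here $B$ may be the Hawaiian earring or the Cantor set, and no local triviality is assumed. The classifying object is a condensed set; we do not claim that it is a topological space.

### Method

The starting point is Hua's *internal algebraic type theory* [H, Chapters 1–3], which develops Awodey's natural models. There a universe is a single map $u$ in a distinguished class, with pullback squares into $u$ from generic families such as $u\triangleleft u$ and $P_u(u)$. Exponentiability relative to the class keeps these generic families in the class. No classifier of all types is required.

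Hua obtains the squares from a given classifier of small fibrations. We have no such classifier at the outset. Instead we regard the generic families as an endofunctor $F$ on fibrations, and solve
$$\mathbf U\cong L(\mathbf S\sqcup F\mathbf U).$$
Here $\mathbf S$ is a given fibration and $L$ freely attaches a path for each equivalence of fibres. The main work is to make $L$ an endofunctor of fibrations *with chosen transport*, so that transport survives a transfinite iteration.

The idea of a universe with a path constructor for equivalences is due to Shulman [Sh1]. We also adapt classical arguments of Fox, Tulley, Dold and Steenrod, credited where they occur.

## 2. Preliminaries

### 2.1 The topos

We present $\mathcal E$ as sheaves on compact metrizable spaces $K$, with finite jointly surjective families as covers. This is the topos of light condensed sets of Clausen and Scholze.

A space $Z$ gives the sheaf $C(-,Z)$, also written $Z$. This functor preserves limits and $(-)^I$, so it preserves lifting functions and hence Hurewicz fibrations. It is fully faithful on metrizable spaces.

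A *family* is a map $E\to X$, with fibres $E_x$. A *cartesian map* of families is a pullback square. Equivalently, it is a map $k$ of bases together with bijections $\bar k_x:E_x\to E'_{kx}$. Equality of cartesian maps includes equality of these bijections.

We argue in the internal language of $\mathcal E$, using four facts.

**(E1)** Finite closed covers of spaces are jointly epimorphic. We may therefore use continuous real functions and distinguish finitely many cases given by closed conditions on real numbers. In particular, $\mathbb R$ is a totally ordered ring, and $ab=0$ implies $a=0$ or $b=0$.

**(E2)** If $0\le a\le b$, there exists $\theta\in I$ with $\theta b=a$. Indeed, for $a,b:K\to\mathbb R$, the compact space $\{(k,\theta):\theta b(k)=a(k)\}$ covers $K$. By (E1), two such $\theta$ are equal or $b=0$. So a formula involving $\theta$ defines a morphism provided its value is independent of $\theta$ when $b=0$.

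**(E3)** Filtered colimits are computed objectwise, because covers are finite.

**(E4)** The category of families and cartesian maps has coproducts, filtered colimits, and pushouts along maps that are monic on bases. They are computed separately on bases and total objects. This holds in sets, hence in presheaves, and passes to $\mathcal E$ because sheafification is exact.

### 2.2 Transport

A *Moore path* in $X$ consists of a length $\ell\ge0$ and a map $\gamma:[0,\infty)\to X$ that is constant on $[\ell,\infty)$. Write $MX$ for the object of Moore paths. Write $\gamma[s,s']$ for the segment of $\gamma$ from time $s$ to time $s'$, which has length $s'-s$.

A *transport* on $E\to X$ is an operation
$$\tau(\gamma,-):E_{\gamma(0)}\to E_{\gamma(\ell)}\qquad(\gamma\in MX)$$
that is the identity when $\ell=0$. No composition law is required.

A *fibration* $\mathbf X=(X,E,\tau)$ is a family with a chosen transport. Let $\mathbf{Fib}$ be the category of fibrations and transport-preserving cartesian maps. Such a map is invertible exactly when its map on bases is.

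**Lemma 1.**

(a) A family admits a transport if and only if it is a Hurewicz fibration.

(b) $\mathbf{Fib}$ has coproducts and filtered colimits, computed on underlying families.

(c) A path $y$ in $E$ over $\gamma$ determines a path in the fibre $E_{\gamma(\ell)}$ from $\tau(\gamma,y(0))$ to $y(\ell)$.

*Proof.* (a) Given $\tau$, lift $\gamma$ from $e$ by $s\mapsto\tau(\gamma[0,s],e)$. Conversely, on $MX\times_XE$ lift the homotopy $s\mapsto\gamma(s(1+\ell))$, starting at $e$. Evaluate the lift at $s=\ell/(1+\ell)$.

(b) By (E4), it suffices to show that $M$ preserves these colimits. We have
$$MX(K)=\coprod_{\ell:K\to[0,\infty)}X(K_\ell),\qquad K_\ell=\{(k,s):0\le s\le\ell(k)\}.$$
Each $K_\ell$ is compact metrizable, so (E3) handles filtered colimits. A map from $K_\ell$ to a coproduct splits $K_\ell$ into finitely many clopen pieces. These come from a splitting of $K$, because intervals are connected.

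(c) Take $s\mapsto\tau(\gamma[s,\ell],y(s))$. ∎

### 2.3 The model

We use the following result. As in [OP1], the extensional internal language of the topos is made strictly stable under substitution by [LW].

**Theorem (Orton–Pitts [OP1, §§4–5]).** Take the objects of $\mathcal E$ as contexts, the fibrations over $\Gamma$ as the types $\mathrm{Fib}(\Gamma)$, and sections as terms. This category with families has:

- the types $0,1,\mathbb N,+,\Sigma,\Pi,\mathrm W$, whose underlying families are those of the topos;
- intensional identity types, given by Moore paths in the fibres;
- function extensionality.

The transports on these types are given by internal formulas and are stable under reindexing.

Every object is a closed type. Two terms are propositionally equal exactly when they are fibrewise homotopic. Hence the equivalences of the model are the fibre homotopy equivalences.

A fibration $(X,E,\tau)$ is *univalent* if the model validates
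$$\prod_{a,b:X}\mathrm{isEquiv}\bigl(\mathrm{idtoeqv}:\mathrm{Id}_X(a,b)\to(E_a\simeq E_b)\bigr).$$

## 3. A fibration joining two equivalent fibres

For maps $A\xleftarrow{f}C\xrightarrow{g}B$ over $\Gamma$, let $P(f,g)$ be the fibrewise double mapping cylinder. It is the quotient of $A\sqcup(C\times I)\sqcup B$ by $[c,0]=fc$ and $[c,1]=gc$. The next lemma has classical analogues in [T, Ar].

**Lemma 2.** Transports on $A,B,C$ determine a transport on $P(f,g)$, stably under reindexing.

*Proof.* On $A$ and $B$ use the given transports. Let $\gamma$ have length $\ell$, let $c\in C_{\gamma(0)}$, and for $0\le s\le\ell$ put
$$c_s=\tau(\gamma[0,s],c),\quad \alpha(s)=\tau(\gamma[s,\ell],fc_s),\quad \beta(s)=\tau(\gamma[s,\ell],gc_s).$$
Concatenate $\alpha$, the path $t\mapsto[c_\ell,t]$, and the reverse of $\beta$. The result is a path $z$ of length $2\ell+1$ from $\tau(\gamma,fc)$ to $\tau(\gamma,gc)$. Set
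$$\tau(\gamma,[c,t])=z\bigl(t(2\ell+1)\bigr).$$
This respects the identifications and is the identity when $\ell=0$. ∎

For $f:A\to B$, let $\mathrm{Cyl}(f)=P(\mathrm{id}_A,f)$. It contains $A$ and $B$ as subobjects.

A *deformation of $C$ onto $A\subseteq C$* is a map $h:I\times C\to C$ with $h(0,z)=z$, $h(1,z)\in A$, and $h(s,x)=x$ for $x\in A$. The cylinder has a canonical deformation onto $B$, given by $(s,[x,t])\mapsto[x,t+s(1-t)]$.

**Lemma 3** (after Fox [F]). If $f$ is a fibre homotopy equivalence over $\Gamma$, then $C=\mathrm{Cyl}(f)$ has a fibrewise deformation onto $A$.

*Proof.* Work over $\Gamma$. Let $g$ be a homotopy inverse of $f$, and let $\eta$ be a homotopy from $\mathrm{id}_A$ to $gf$. Define a retraction $e:C\to A\subseteq C$ by $e[x,t]=\eta(t,x)$ and $e|_B=g$. Let $\pi:C\to B\subseteq C$ be the collapse. As maps $C\to C$,
$$\mathrm{id}\simeq\pi\simeq fg\pi\simeq g\pi=e\pi\simeq e,$$
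where the third homotopy slides along the cylinder. Call the composite homotopy $k$.

Put $k'(s,z)=k(2s,z)$ for $s\le\frac12$, and $k'(s,z)=k(2-2s,ez)$ for $s\ge\frac12$. This is again a homotopy from $\mathrm{id}$ to $e$. For $x\in A$ it satisfies $k'(s,x)=k(\min(2s,2-2s),x)$.

Define $c:C\to C$ by $c[x,t]=[x,\max(0,2t-1)]$ and $c|_B=\mathrm{id}$. Linear interpolation in $t$ gives $\mathrm{id}\simeq c$ relative to $A$. Finally put
$$k''(s,z)=\begin{cases}k\bigl(2t\min(2s,2-2s),x\bigr)&z=[x,t],\ t\le\frac12,\\ k'(s,cz)&z=[x,t],\ t\ge\frac12,\text{ or }z\in B.\end{cases}$$
The cases agree at $t=\frac12$. They give a homotopy $c\simeq ec$ relative to $A$. The concatenation $\mathrm{id}\simeq c\simeq ec$ is the required deformation. ∎

For a family $E\to X$, let $D(X)$ be the object of tuples
$$d=(a,b,f,h),$$
where $a,b\in X$, $f:E_a\to E_b$, and $h$ is a deformation of $\mathrm{Cyl}(f)$ onto $E_a$. For a cartesian map $X\to Y$, the object $D(X)$ is the pullback of $D(Y)$ along $X^2\to Y^2$. Since colimits are stable under pullback, $D$ preserves filtered colimits.

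Following an idea of Tulley [T], define a family $G$ over $D(X)\times I$ by
$$G_{d,t}=\bigl\{z\in\mathrm{Cyl}(f):\ (t\le\tfrac13\Rightarrow z\in E_a)\ \wedge\ (t\ge\tfrac23\Rightarrow z\in E_b)\bigr\}.$$
Thus $G_{d,0}=E_a$ and $G_{d,1}=E_b$. Neither $D$ nor $G$ involves a transport.

**Lemma 4.** A transport on $E$ determines one on $G$, naturally for maps in $\mathbf{Fib}$.

*Proof.* Take a path of length $\ell$ in $D(X)\times I$ ending at $(d,t)$, with $d=(a,b,f,h)$. Let $z$ lie in $G$ over its starting point. Lemma 2 transports $z$ to some $z'\in\mathrm{Cyl}(f)$, which we now correct.

Suppose $t\le\frac12$. Put
$$w=\ell(\tfrac12-t),\qquad m=\max(0,t-\tfrac13).$$
Choose $\theta\in I$ with $\theta(w+m)=w$, and return $h(\theta,z')$. There are three things to check.

- *The value is well defined.* If $w+m=0$, then $m=0$, so $t\le\frac13$, and then $w=0$ gives $\ell=0$. Hence $z'=z\in E_a$ and the value is $z$ for every $\theta$. Now apply (E2).
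- *It lies in $G_{d,t}$.* If $t\le\frac13$, then $m=0$ and we may take $\theta=1$, so the value lies in $E_a$. The other condition is vacuous.
- *It equals $z'$ if $\ell=0$ or $t=\frac12$.* In both cases $w=0$, and we may take $\theta=0$.

For $t\ge\frac12$, replace $t$ by $1-t$ in $w$ and $m$, and use the canonical deformation onto $E_b$. By the third point, the two definitions agree at $t=\frac12$ and give the identity when $\ell=0$. The formulas are natural. ∎

## 4. Patching transports

We need a natural form of the Hurewicz–Dold local-to-global theorem [D] for two open sets.

**Lemma 5.** Let $E$ be a family over $X$ and let $\varphi:X\to I$. Let $\tau^0$ and $\tau^1$ be transports on $E$ over $\{\varphi<1\}$ and $\{\varphi>0\}$ respectively. These data determine a transport on $E$ that agrees with $\tau^0$ on paths along which $\varphi=0$. The construction commutes with pullback.

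*Proof.* A $K$-point $\gamma$ of $MX$ gives continuous functions $\ell:K\to[0,\infty)$ and $v=\varphi\gamma:K\times[0,\infty)\to I$. Put
$$\omega(k,\delta)=\max\{|v(k,s)-v(k,s')|:|s-s'|\le\delta\}.$$
This function is continuous, because $K$ is compact and $v(k,-)$ is constant beyond $\max\ell$. The function
$$4\omega(k,\delta)+\frac{\delta}{\ell(k)+1}$$
vanishes at $\delta=0$, and is strictly increasing and unbounded in $\delta$. It therefore takes the value $1$ at a unique $\delta(k)>0$, which is continuous in $k$. On time intervals of length at most $\delta$, the function $v$ varies by at most $\frac14$.

Fix a continuous $\chi:I\to I$ equal to $1$ on $[0,\frac13]$ and to $0$ on $[\frac23,1]$. Suppressing $k$, put
$$r_i=\min(i\delta,\ell),\qquad m_i=r_i+\chi(v(r_i))(r_{i+1}-r_i).$$
For $i=0,1,\dots$ in turn, transport along $\gamma[r_i,m_i]$ by $\tau^0$, then along $\gamma[m_i,r_{i+1}]$ by $\tau^1$. On a segment of length zero use the identity.

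Each step is defined by two closed cases. If $v(r_i)\ge\frac23$, the first segment has length zero. If $v(r_i)\le\frac23$, it lies in $\{\varphi\le\frac{11}{12}\}$, where $\tau^0$ is defined. On the overlap both prescriptions give the identity. Similarly, the second segment has length zero if $v(r_i)\le\frac13$, and lies in $\{\varphi\ge\frac1{12}\}$ if $v(r_i)\ge\frac13$.

By compactness, $r_i=\ell$ on all of $K$ for large $i$, and later steps do nothing. The subdivision at $k$ depends only on $\ell(k)$ and $v(k,-)$. So the operation is natural in $K$ and commutes with pullback. It is the identity when $\ell=0$.

If $v=0$, then $\delta=\ell+1$ and $m_0=\ell$, so the operation is $\tau^0$. ∎

## 5. Univalent completion

### 5.1 Attaching paths

Let $\mathbf X=(X,E,\tau)$ be a fibration. We construct objects
$$\emptyset=X_{-1}\subseteq X=X_0\subseteq X_1\subseteq\cdots,$$
each with a family extending the previous one and still written $E$. We also construct cartesian maps
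$$g_n:(D(X_n)\times I,\ G)\to(X_{n+1},E).$$

Let
$$Z_n=\bigl(D(X_{n-1})\times I\bigr)\cup\bigl(D(X_n)\times\{0,1\}\bigr)\subseteq D(X_n)\times I.$$
There is a cartesian map $(Z_n,G)\to(X_n,E)$. On the first part it is $g_{n-1}$; this part is empty for $n=0$. On the second part it sends $(d,0)$ to $a$ and $(d,1)$ to $b$, using $G_{d,0}=E_a$ and $G_{d,1}=E_b$. The two prescriptions agree on the intersection, by the construction of $g_{n-1}$.

Using (E4), form the pushout
$$X_{n+1}=X_n\sqcup_{Z_n}\bigl(D(X_n)\times I\bigr),$$
and let $g_n$ be the second coprojection. Put $X_\infty=\bigcup_nX_n$. The maps $g_n$ combine to a cartesian map
$$g:(D(X_\infty)\times I,\ G)\to(X_\infty,E),\qquad g(d,0)=a,\quad g(d,1)=b. \tag{1}$$
At both ends it is the identity on fibres.

### 5.2 Collars

To extend the transport we need a neighbourhood of $X_n$ in $X_{n+1}$ over which the family is pulled back from $X_n$.

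Let $E$ be a family over $Y$. A *collar* of $A\subseteq Y$ consists of a map $\varphi:Y\to I$ and a cartesian map $H:(Y\times I,E\times I)\to(Y,E)$ such that:

- **(C1)** $A=\{\varphi=0\}$;
- **(C2)** if $s=0$ or $y\in A$, then $H(y,s)=y$ and $\bar H_{y,s}=\mathrm{id}$;
- **(C3)** if $\varphi(y)<1$, then $H(y,1)\in A$.

**Lemma 6.** For every $n\ge0$, the inclusion $X_{n-1}\subseteq X_n$ has a collar $(\varphi_n,H_n)$, natural in $\mathbf X$.

*Proof.* For $n=0$, take $\varphi_0=1$ and let $H_0$ be the projection. Suppose $(\varphi_n,H_n)$ is given. We adapt Steenrod's product formula for NDR pairs [Ste].

*Moving $d$.* For $d=(a,b,f,h)\in D(X_n)$, put $\mu(d)=\max(\varphi_na,\varphi_nb)$. Then $D(X_{n-1})=\{\mu=0\}$.

Apply the functor $D$ to the cartesian map $H_n(-,s)$, and write $d^s$ for the image of $d$. Its function $f^s$ is $f$ conjugated by the fibre bijections. These bijections induce an isomorphism
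$$\iota_s:\mathrm{Cyl}(f)\to\mathrm{Cyl}(f^s)$$
that identifies the corresponding ends. If $s=0$ or $\mu(d)=0$, then $d^s=d$ and $\iota_s=\mathrm{id}$. If $\mu(d)<1$, then $d^1\in D(X_{n-1})$.

*Moving $t$.* Let $\sigma:I\to I$ be $0$ on $[0,\frac16]$, the identity on $[\frac13,\frac23]$, and $1$ on $[\frac56,1]$, interpolating linearly in between. Put
$$t^s=(1-s)t+s\sigma(t),\qquad\psi(t)=\min(1,6t,6-6t).$$
If $s=0$ or $\psi(t)=0$, then $t^s=t$. If $\psi(t)<1$, then $t^1\in\{0,1\}$. For every $s$,
$$t\le\tfrac13\iff t^s\le\tfrac13,\qquad t\ge\tfrac23\iff t^s\ge\tfrac23. \tag{2}$$

*The product.* Put $\nu(d,t)=\min(\mu(d),\psi(t))$. Choose $\alpha,\beta\in I$ with $\alpha\mu(d)=\nu=\beta\psi(t)$, and define
$$H'((d,t),s)=(d^{\alpha s},t^{\beta s}).$$
By (2), $\iota_{\alpha s}$ restricts to a bijection $G_{d,t}\to G_{H'((d,t),s)}$. These data are independent of $\alpha$ when $\mu(d)=0$, and of $\beta$ when $\psi(t)=0$. By (E2), they define a cartesian map.

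The pair $(\nu,H')$ is a collar of $Z_n$ in $D(X_n)\times I$:

- (C1) holds because $\nu=0$ exactly when $\mu=0$ or $\psi=0$.
- (C2) is clear for $s=0$. On $Z_n$ we may take $\alpha=\beta=0$.
- For (C3), suppose $\nu<1$. If $\nu=\mu$, take $\alpha=1$, so that $d^1\in D(X_{n-1})$. If $\nu=\psi$, take $\beta=1$, so that $t^1\in\{0,1\}$.

*The pushout.* Let $\varphi_{n+1}$ be $0$ on $X_n$ and $\nu$ on $D(X_n)\times I$. Let $H_{n+1}$ be the projection on $X_n\times I$ and $g_nH'$ on $(D(X_n)\times I)\times I$. By (C2), the two prescriptions agree as cartesian maps over $Z_n\times I$. They glue by (E4).

Conditions (C1)–(C3) hold on both pieces, and the pieces cover $X_{n+1}$. Every formula used is natural in $\mathbf X$. ∎

**Proposition 7.** The family over $X_\infty$ has a transport extending $\tau$. This defines a functor $L:\mathbf{Fib}\to\mathbf{Fib}$ that preserves filtered colimits, with a natural map $\mathbf X\to L\mathbf X$ that is monic on bases.

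*Proof.* Put $\tau_0=\tau$. Suppose $\tau_n$ is defined over $X_n$, and write $\varphi=\varphi_{n+1}$.

By (C3), $H_{n+1}(-,1)$ restricts to a cartesian map $\{\varphi<1\}\to X_n$. Pull $\tau_n$ back along it to obtain $\tau^0$. By (C2), $\tau^0$ restricts to $\tau_n$ over $X_n$.

Next pull the pushout defining $X_{n+1}$ back to $\{\varphi>0\}$. Both $X_n$ and $Z_n$ become empty. So $g_n$ identifies $\{\varphi>0\}$ with $\{\nu>0\}\subseteq D(X_n)\times I$, and identifies $E$ there with $G$. Lemma 4, applied to $\tau_n$, gives a transport $\tau^1$ over this subobject.

Lemma 5 now gives a transport $\tau_{n+1}$ over $X_{n+1}$. It extends $\tau_n$ because $\varphi=0$ on $X_n$. Lemma 1(b) gives a transport over $X_\infty$. The naturality in Lemmas 4–6 shows, by induction on $n$, that $L$ is a functor on $\mathbf{Fib}$.

The functor $D$ preserves filtered colimits, and $Z_n$ is the pushout of its two parts over $D(X_{n-1})\times\{0,1\}$. By induction, each $\mathbf X\mapsto X_n$ preserves filtered colimits. Hence so does $\mathbf X\mapsto X_\infty$. Isomorphisms in $\mathbf{Fib}$ are detected on bases, so $L$ preserves them too. ∎

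### 5.3 Univalence

**Proposition 8.** $L\mathbf X$ is univalent.

*Proof.* Work in the model, in the context
$$\Gamma=(a,b:X_\infty,\ e:E_a\simeq E_b).$$
The function $f$ underlying $e$ is a fibre homotopy equivalence over $\Gamma$. Lemma 3 supplies a deformation $h$, and hence a map $d=(a,b,f,h):\Gamma\to D(X_\infty)$. By (1), the path $t\mapsto g(d,t)$ of length $1$ is a term
$$\mathrm{ua}(e):\mathrm{Id}_{X_\infty}(a,b).$$

For $x\in E_a$, the point
$$\bigl[x,\ \max(0,\min(1,3t-1))\bigr]\in\mathrm{Cyl}(f)$$
lies in $G_{d,t}$. Applying the fibre bijections of $g$ gives a path in $E$ over $\mathrm{ua}(e)$, from $x$ to $fx$. Lemma 1(c) then gives a term of type
$$\prod_{x:E_a}\mathrm{Id}\bigl(\tau(\mathrm{ua}(e),x),\,fx\bigr). \tag{3}$$

The operation $\tau$ is itself a term of type $\prod_{a,b}\mathrm{Id}(a,b)\to E_a\to E_b$, and it is the identity on reflexivity. By path induction, $\tau(p,-)$ is homotopic to the function underlying $\mathrm{idtoeqv}(p)$.

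Combine this with (3) and function extensionality. Since being an equivalence is a proposition, we obtain $\mathrm{idtoeqv}(\mathrm{ua}(e))=e$.

The remaining step is Licata's observation; see [OP2, §3]. The type $\sum_b(E_a\simeq E_b)$ is now a retract of the contractible type $\sum_b\mathrm{Id}(a,b)$, so it is contractible. Thus $\mathrm{idtoeqv}$ induces an equivalence on total types. It is therefore a fibrewise equivalence [HoTT, Theorem 4.7.7]. ∎

Lemma 1(a) and Propositions 7 and 8 prove **Theorem A**.

## 6. Homotopy pushouts

**Proposition 9.** The fibrations $P(f,g)$ interpret homotopy pushout types. The computation rules are judgmental for points and propositional for paths.

*Proof.* Regard $I$ as a closed type. It is contractible, and its identity path is a term $\mathrm{seg}:\mathrm{Id}_I(0,1)$. For a fibration $Q$ over $\Delta\times I$, consider the family
$$\mathrm{Ext}(\delta,y_0,y_1)=\Bigl\{q\in\prod_{t:I}Q_{\delta,t}:\ q(0)=y_0,\ q(1)=y_1\Bigr\},$$
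where the equations are strict.

*This family has a transport.* Take a path $(\delta(s),y_0(s),y_1(s))$ of length $\ell$, and $q$ over its starting point. Concatenate the reverse of $y_0$, then $q$, then $y_1$. This gives a path $z$ of length $2\ell+1$ in $Q$.

For $t\in I$, put $v=t(2\ell+1)$. The point $z(v)$ lies over $(\delta(s'),t')$, where
$$s'=\max(0,\ell-v,v-\ell-1),\qquad t'=\max(0,\min(1,v-\ell)).$$
Transport $z(v)$ along the image under $\delta\times\mathrm{id}$ of the unit-speed straight segment from $(s',t')$ to $(\ell,t)$. This segment has length zero if $t=0$, $t=1$ or $\ell=0$. So the resulting section has the required endpoints, and equals $q$ when $\ell=0$.

Thus $\mathrm{Ext}$ is a type of the model. Suppressing $\delta$, consider
$$\mathrm{Ext}(y_0,y_1)\to\mathrm{Id}(\mathrm{seg}_*y_0,y_1),\qquad q\mapsto\mathrm{apd}_q(\mathrm{seg}). \tag{4}$$
Sum both sides over $y_0,y_1$. The left side becomes $\prod_tQ_t$, whose projection to $Q_0$ is an equivalence because $I$ is contractible. The projection of the right side to $Q_0$ is an equivalence because based path types are contractible. The total map commutes with these projections. Hence it is an equivalence, and so is (4).

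Now put $j_c(t)=[c,t]$ and $\mathrm{glue}(c)=\mathrm{ap}_{j_c}(\mathrm{seg})$. Let $Q$ be a type over $P(f,g)$. Path induction identifies dependent paths in $Q$ over $\mathrm{glue}(c)$ with dependent paths in $j_c^*Q$ over $\mathrm{seg}$. Under this identification, $\mathrm{apd}_q(\mathrm{glue}(c))$ corresponds to $\mathrm{apd}_{qj_c}(\mathrm{seg})$.

Suppose we are given sections $q_A,q_B$ and a dependent path over each $\mathrm{glue}(c)$. The inverse of (4) gives sections of $j_c^*Q$ with endpoints exactly $q_A(fc)$ and $q_B(gc)$. These glue in $\mathcal E$ to a section of $Q$. It restricts strictly to $q_A$ and $q_B$, and its value on $\mathrm{glue}(c)$ is propositionally the prescribed one.

All steps are internal formulas or type-theoretic terms, so they are stable under substitution. ∎

## 7. The universes

### 7.1 Type formers as an endofunctor

Let $\mathbf X$ be a fibration with underlying map $u:E\to X$. Each type former has an object of premises.

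| Former | Premises |
|---|---|
| $\Sigma,\ \Pi,\ \mathrm W$ | $P_u(X)=\sum_{a\in X}X^{E_a}$ |
| $\mathrm{Id}$ | $E\times_XE$ |
| $+$ | $X\times X$ |
| pushout | $\sum_{a,b,c\in X}E_a^{E_c}\times E_b^{E_c}$ |

Apply each former to the generic premises over this object. By §2.3 and Lemma 2, the result is a fibration. For $\Sigma$ and $\Pi$, its underlying map is Hua's $u\triangleleft u$ and $P_u(u)$ respectively. Let $F\mathbf X$ be the coproduct of these six fibrations.

A map $k:\mathbf X\to\mathbf Y$ in $\mathbf{Fib}$ induces maps of premises, for example
$$(a,b)\mapsto(ka,\ k\circ b\circ\bar k_a^{-1}).$$
The generic premises for $\mathbf Y$ pull back to those for $\mathbf X$, with their transports. Stability under reindexing therefore makes $F$ an endofunctor of $\mathbf{Fib}$.

A map $F\mathbf U\to\mathbf U$ consists of a code operation for each former, together with a transport-preserving decoding isomorphism. This is the algebraic specification of [H, §3.3], with transports added.

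### 7.2 Solving the equation

Fix an inaccessible cardinal $\kappa$. Call an object $Y$ *$\kappa$-small*, or just *small*, if $|Y(K)|<\kappa$ for all $K$.

The site has a skeleton of size $2^{\aleph_0}<\kappa$. By the usual cardinality estimates, small objects are closed under subobjects, finite limits, dependent products, W-types and colimits of size less than $\kappa$. A small object $Y$ is a colimit of fewer than $\kappa$ representables. By (E3), $\mathcal E(Y,-)$ therefore preserves $\kappa$-filtered colimits.

A family has *small fibres* if its pullback to every $K$ is small. This may be checked after passing to a cover of $K$. It implies that the pullback to every small object is small.

**Theorem 10.** Let $\mathbf S$ be a fibration with small fibres. The endofunctor
$$\Phi\mathbf X=L(\mathbf S\sqcup F\mathbf X)$$
of $\mathbf{Fib}$ has an initial algebra $\mathbf U$. It is univalent, has small fibres, and receives a map $\mathbf S\sqcup F\mathbf U\to\mathbf U$.

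*Proof.* We first check that the constructions preserve small fibres. For $F$ this follows from the closure properties above. For filtered colimits it follows from (E3). For $L$, a map $K\to X_{n+1}$ factors locally through $X_n$ or through $D(X_n)\times I$. In the second case the pulled-back family is, inductively, a subobject of a mapping cylinder of small objects.

Next, $F$ preserves $\kappa$-filtered colimits $\mathbf X=\operatorname{colim}\mathbf X_i$ of fibrations with small fibres. It suffices to check this on the objects of premises.

For the last three rows of the table, the premises for $\mathbf X_i$ are pulled back from those for $\mathbf X$ along a finite power of $X_i\to X$. The claim follows because colimits are stable under pullback.

For the first row,
$$P_u(X)(K)=\coprod_{a\in X(K)}\mathcal E(a^*E,X).$$
By (E3), $X(K)=\operatorname{colim}X_i(K)$. For any representative $a_i$ of $a$, cartesianness gives $a_i^*E_i\cong a^*E$. This object is small, so $\mathcal E(a^*E,X)=\operatorname{colim}\mathcal E(a^*E,X_i)$. The claim follows here too.

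Now form the chain
$$\mathbf X^0=\emptyset,\qquad\mathbf X^{\alpha+1}=\Phi\mathbf X^\alpha,\qquad\mathbf X^\lambda=\operatorname*{colim}_{\alpha<\lambda}\mathbf X^\alpha\quad(\lambda\text{ a limit}).$$
It exists in $\mathbf{Fib}$ by Lemma 1(b), and all its terms have small fibres. By the above and Proposition 7, $\Phi$ preserves the colimit $\mathbf U=\mathbf X^\kappa$. By Adámek's theorem [Ad], $\mathbf U$ is an initial algebra, with invertible structure map $\Phi\mathbf U\to\mathbf U$.

Since $\mathbf U$ is isomorphic to a value of $L$, it is univalent by Proposition 8. The required map is
$$\mathbf S\sqcup F\mathbf U\longrightarrow L(\mathbf S\sqcup F\mathbf U)\cong\mathbf U.\qquad∎$$

### 7.3 Proof of Theorem B

Choose sets $\mathcal S_0\subseteq\mathcal S_1\subseteq\cdots$, where $\mathcal S_n$ represents the isomorphism classes of fibrations with $\kappa_n$-small base and total object. Then $|\mathcal S_n|\le\kappa_n$. Let $\mathbf S_n$ be the coproduct of $\mathcal S_n$, and let $\Phi_n$ be the corresponding functor.

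Theorem 10 gives a univalent fibration $\mathbf U_n=(U_n,\mathrm{El}_n,\tau)$, proving (1). The map $F\mathbf U_n\to\mathbf U_n$ gives (3), with pushout types supplied by Proposition 9. The map $\mathbf S_n\to\mathbf U_n$ and Lemma 1(a) give (4), including codes for $0,1,\mathbb N$.

The chain defining $\mathbf U_n$ has length $\kappa_n$, and by induction its bases and total objects are $\kappa_{n+1}$-small. So $U_n$ is $\kappa_{n+1}$-small and has a code in $U_{n+1}$. This completes (2).

*Cumulativity.* The inclusion $\mathbf S_n\to\mathbf S_{n+1}$ makes $\mathbf U_{n+1}$ a $\Phi_n$-algebra. Initiality gives an algebra map $j_n:\mathbf U_n\to\mathbf U_{n+1}$. By naturality of $\mathbf X\to L\mathbf X$, the map $j_n$ commutes with all code operations and their decoding isomorphisms.

*Strict decoding.* To turn these isomorphisms into equalities, add the codes as new names for the fibrations they classify. Keep the same contexts, and put
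$$\mathrm{Ty}(\Gamma)=\mathrm{Fib}(\Gamma)\ \sqcup\ \operatorname*{colim}_n\mathcal E(\Gamma,U_n).$$
An element of the second summand names the corresponding reindexing of the fibration $\operatorname{colim}_n\mathbf U_n$. Its terms and context extension are those of that fibration.

Define each type former by cases. If all its type arguments lie in the second summand, apply the code operation at a sufficiently high level. The result is independent of the level, by cumulativity. Otherwise apply the original type former to the named fibrations. In the first case, transfer the introduction and elimination operations along the decoding isomorphism.

Substitution preserves the two summands, so this structure is strictly stable under substitution. The computation rules hold because they are transferred along isomorphisms.

Interpret $0,1,\mathbb N$ and the universes by their codes. Terms of the $n$th universe in context $\Gamma$ are then maps $a:\Gamma\to U_n$. Let $\mathrm{El}(a)$ be the class of $a$ in the second summand. The decoding equations for all formers, and $\mathrm{El}(j_na)=\mathrm{El}(a)$, now hold by definition. Each type former has changed only by a transport-preserving isomorphism, so univalence still holds. ∎

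### 7.4 Proof of Corollary C

Pullbacks of $\mathrm{El}_0$ to $B$ are small Hurewicz fibrations, and every small Hurewicz fibration over $B$ arises this way by Theorem B(4).

Regard maps $a,b:B\to U_0$ as terms in context $B$. They are homotopic exactly when $\mathrm{Id}_{U_0}(a,b)$ has a term. Their pullbacks are fibre homotopy equivalent exactly when $\mathrm{El}(a)\simeq\mathrm{El}(b)$ has a term. By univalence, these conditions are equivalent. ∎

**Remark.** Two metrizable spaces are equivalent as types exactly when they are homotopy equivalent. Thus $\mathbb R$ is contractible, the higher inductive circle is the topological circle, and the weakly contractible Warsaw circle is a non-contractible type.

The proof uses (E2) and (E3) essentially. We do not claim the result for every order-ringed topos, nor for the particular gros topos studied in [OP1].
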